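\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ft}{\F_q(\!(t)\!)}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Cross-sections from analytic functions]{Cross-sections from analytic functions and the failure of rationality in positive characteristic}
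\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for power series with coefficients in $\F_q$, viewed as functions on the local field $\Ft$. An algebraic series is definable in the valued field. Every transcendental series defines a cross-section, and hence every projective set. Thus the Denef--van den Dries theory of subanalytic sets fails in positive characteristic, whether or not singularities can be resolved. The theorem of the complement is false, and there is an explicit subanalytic set whose zeta function and Poincar\'e series have natural boundaries. As an application, we show that $p$-adic fields with unbounded ramification, equipped with one such function, have an undecidable common theory, and that their zeta functions are not governed by finitely many rational functions. The last assertion also holds with a cross-section in place of the function, which answers a question of Yin.
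\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over a $p$-adic field with residue field $\F_q$, an integral $\int_A |f|^{\kappa}$ is a rational function of $q^{-\kappa}$ under very weak hypotheses. Denef proved this for semialgebraic data \cite{denef84}, and then for data definable with a cross-section \cite{denef85}. Denef and van den Dries \cite{DD} proved it for subanalytic data. They also showed that subanalytic sets are closed under complement and have rational Poincar\'e series. Rationality holds uniformly for local fields whose residue characteristic is large compared with the defining formulas. For analytic functions this is in \cite{dries, CLR}. For cross-sections it was obtained by Yin \cite{yin}, who extended Hrushovski--Kazhdan integration \cite{HK} to valued fields with sections.

Two problems about small residue characteristic are left open at the end of \cite{yin}. The first is rationality over $\Ft$, with or without a cross-section. The second is whether finitely many rational functions describe the zeta functions of a definable set when $p$ is fixed and the ramification degree is unbounded. Difficulties of this kind are commonly attributed to the lack of resolution of singularities. Resolution would indeed give rationality for a polynomial, which is still open (see \cite{nguyen}), and it would decide the existential theory of $\Ft$ \cite{DS}.

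We shall show that for analytic functions the expected theorems are false, and that one function is enough to destroy them. Let $\theta \in \F_q[[X_1, \ldots, X_n]]$, regarded as a function on the $n$th Cartesian power of the maximal ideal of $\F_q[[t]]$. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{If $\theta$ is algebraic over $\F_q(X_1, \ldots, X_n)$ then it is definable in the valued field $\Ft$. Otherwise the structure $(\Ft, \theta)$ defines the cross-section $m \mapsto t^m$, and its definable sets are exactly the projective sets of descriptive set theory.}
\end{quote}
The second alternative includes the theta series $\sum X^{m^2}$ and the power functions $(1+X)^{\alpha}$ with $\alpha \in \Z_p \mi \Q$. Over $\Q_p$ these functions define only subanalytic sets.

It has long been known that a cross-section makes the theory of $\Ft$ undecidable. This is due to Ax, see \cite{BDL}, and Pheidas \cite{pheidas} proved it for the existential theory. Gitin \cite{gitin} treated other cyclic discrete subgroups, and Kartas \cite{kartas} carried the argument of Pheidas over to highly ramified $p$-adic fields. In these works an infinite discrete set is put into the language. Here it has to be produced from an analytic function. We do this in three steps.
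\begin{itemize}
\item \emph{Step~1.} We split a divided difference of $\theta$ into layers, according to the power of $p$ that divides the exponent. We show that, if $\theta$ is transcendental, suitable $p$-power roots of these layers span a space of infinite dimension.
\item \emph{Step~2.} We use the residue pairing, which is definable, to evaluate any linear combination of these roots to any precision by means of one formula.
\item \emph{Step~3.} By interpolation we obtain one definable family that contains every nonempty clopen subset of $\F_q[[t]]$. The cross-section is then defined by an induction axiom.
\end{itemize}
The point of the construction is that the residue pairing is invariant under Frobenius. So a single parameter can carry a separate coefficient for each layer, and the number of coefficients is not bounded by the length of the formula. Step~1 rests on Christol's criterion for algebraicity \cite{christol}.

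The definition of the cross-section uses several alternations of quantifiers, but rationality already fails for existential formulas. In Theorem~\ref{thm:suban} we exhibit an open subanalytic subset of $\F_q[[t]]$ whose zeta function and Poincar\'e series have natural boundaries.

These phenomena are visible in characteristic $0$. Suppose that $\theta$ has coefficients in $\Z_p$ and is transcendental modulo $p$. Then the common theory of the finite extensions of $\Q_p$ with the function $\theta$ is undecidable (Theorem~\ref{thm:padic}). Without $\theta$, decidability is an open problem of Derakhshan and Macintyre, see \cite[\S 6]{derakhshan}. We also answer both problems of \cite{yin} in the negative for sets defined with a cross-section (Theorem~\ref{thm:csn}). That part is elementary and builds on an observation of Pheidas. We do not settle the rationality of the Igusa zeta function of a polynomial over $\Ft$, nor the decidability of the pure field.

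In \S\ref{sec:prelim} we collect what is needed about the residue pairing and algebraic power series. Steps~1 and~2 occupy \S\ref{sec:layers}. Step~3 and the main theorem are in \S\ref{sec:main}. Subanalytic sets are treated in \S\ref{sec:suban}, and unbounded ramification in \S\ref{sec:zeta}.

\section{Preliminaries and two criteria for algebraicity}\label{sec:prelim}

\begin{nota}
Let $q$ be a power of the prime $p$. We write $K = \Ft$, $\OO = \F_q[[t]]$, and $\MM = t\OO$. The valuation $v$ of a local field always has value group $\Z$, and the Haar measure gives volume $1$ to the valuation ring. We include $0$ in $\N$.

A series $\theta \in \F_q[[X_1, \ldots, X_n]]$ gives a function $\MM^n \to \OO$, which we extend by $0$ to $K^n$. The expansion of the valued field $K$ by this function is denoted by $K_{\theta}$. Definable sets may use parameters unless we say otherwise.

A power series over $K$ is \emph{restricted} if its coefficients tend to $0$. By Strassmann's theorem, a nonzero restricted series in one variable has finitely many zeros in $\OO$. By induction on $n$, a nonzero element of $\F_q[[X_1, \ldots, X_n]]$ does not vanish identically on $\MM^n$.
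\end{nota}

For $a \in K$ let $\tau(a) \in \F_p$ be the trace from $\F_q$ to $\F_p$ of the coefficient of $t^0$ in $a$. The map $\tau$ is additive and vanishes on $\MM$. The following properties are classical.

\begin{lem}\label{lem:tau}
Let $a \in K$.
\begin{enumerate}
\item $\tau(a^p) = \tau(a)$.
\item If $p^j$ does not divide the integer $m$ then $\tau(t^m a^{p^j}) = 0$.
\item $\tau(a h) = 0$ for all $h \in \OO$ if and only if $a \in \MM$.
\item Suppose that $a, s \in \OO$ and $s \neq 0$. Then $\tau(a/s^p) = 0$ if and only if there are $e_0, \ldots, e_{p-1} \in \OO$ with
\[
a \equiv e_0^p - s^{p-1} e_0 + \sum_{i=1}^{p-1} t^i e_i^p \pmod{t s^p}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The first two items are clear. For the third, if $a \notin \MM$ then $a\OO$ contains a constant of nonzero trace.

For the last item put $N = v(s)$. The congruence is solvable exactly when $a/s^p$ lies in the group $\Sigma$ generated by $\MM$ and the elements $e^p - e$ and $t^i e^p$, where $e \in t^{-N}\OO$ and $0 < i < p$. By (1) and (2), $\tau$ vanishes on $\Sigma$. Conversely, $\Sigma$ contains $c t^{-m}$ for all $c \in \F_q$ and $0 < m \leq pN$. This is clear if $p \nmid m$, and otherwise follows by induction from $c t^{-m} \equiv c^{1/p} t^{-m/p}$ modulo $\Sigma$. Finally, a constant of trace $0$ has the form $e^p - e$ with $e \in \F_q$.
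\end{proof}

\begin{defn}
Let $P$ be a power of $p$. Every $f \in \F_q[[\vec X]]$ has a unique expression
\[
f = \sum_{\vec r} \vec X^{\vec r} (\Lambda^P_{\vec r} f)^P, \qquad \Lambda^P_{\vec r} f \in \F_q[[\vec X]],
\]
where the entries of $\vec r$ range over $\{0, \ldots, P-1\}$. The series $\Lambda^P_{\vec r} f$, for all $P$ and $\vec r$, are the \emph{components} of $f$.
\end{defn}

Note that $f$ is a component of itself and that a component of a component is a component. For $I \sub \{1, \ldots, n\}$ let
\[
A_I = \F_q[[X_j : j \notin I]][X_i : i \in I]
\]
and let $E_I$ be the fraction field of $A_I$. The next lemma is one direction of Christol's theorem \cite{christol}, in the form with coefficients that goes back to \cite{SW}.

\begin{lem}\label{lem:christol}
If the components of $\theta$ span a vector space of finite dimension over $E_I$ then $\theta$ is algebraic over $E_I$.
\end{lem}
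\begin{proof}
The field generated over $E_I$ by the components is finitely generated. Each component is an $E_I$-linear combination of $p$th powers of components. So this field has no nonzero derivation over $E_I$, and hence is separably algebraic over $E_I$.
\end{proof}

\begin{lem}\label{lem:separate}
If $\theta$ is algebraic over $E_{\{i\}}$ for every $i$ then it is algebraic over $\F_q(X_1, \ldots, X_n)$.
\end{lem}
\begin{proof}
Let $I$, $J$ be disjoint and put $S = \F_q[[X_j : j \notin I \cup J]]$. Then
\[
A_I \otimes_{A_{I \cup J}} A_J = S[[\vec X_J]] \otimes_S S[[\vec X_I]].
\]
Since $S$ is noetherian, the map $M \otimes_S S^{\N} \to M^{\N}$ is injective for every $S$-module $M$. So this ring embeds in $\F_q[[\vec X]]$, and $E_I$, $E_J$ are linearly disjoint over $E_{I \cup J}$. In particular they are algebraically independent over it. Therefore an element that is algebraic over both is algebraic over $E_{I \cup J}$. The lemma follows by induction.
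\end{proof}

\section{The layers of a divided difference}\label{sec:layers}

In this section $\theta$ is transcendental over $\F_q(X_1, \ldots, X_n)$. By Lemma~\ref{lem:separate} we may name the variables $Y, \vec X$ in such a way that $\theta$ is transcendental over $E(Y)$, where $E$ is the fraction field of $R = \F_q[[\vec X]]$. If $n = 1$ then simply $R = E = \F_q$. Write $\theta = \sum_j a_j Y^j$ with $a_j \in R$. With a new variable $U$, set
\begin{equation}\label{eq:F}
F(Y, U, \vec X) = Y \, \frac{\theta(Y, \vec X) - \theta(U, \vec X)}{Y - U} = \sum_{j \geq 1} c_j Y^j, \qquad c_j = \sum_{i \geq 0} a_{j+i} U^i \in R[[U]].
\end{equation}
The function $F$ is definable in $K_{\theta}$ without parameters, by the displayed quotient where $Y \neq U$ and by continuity elsewhere.

Let $E'$ be the fraction field of $R[[U]]$ and $\Omega$ its perfect closure. For $k \in \N$ consider the sequence
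\[
\gamma_k = \bigl( c_{p^k(1+pl)}^{1/p^{k+1}} \bigr)_{l \in \N} \in \Omega^{\N}.
\]

\begin{prop}\label{prop:rank}
The sequences $\gamma_k$ span a vector space of infinite dimension over $\Omega$.
\end{prop}
\begin{proof}
Suppose that $\gamma_0, \ldots, \gamma_{k_0}$ span all of them. For a given $k$ write $P = p^{k+1}$. Decomposing each entry of $\gamma_k$ into components, we get
\[
\gamma_k = \sum_{r, \vec s} (U^r \vec X^{\vec s})^{1/P} \, \gamma_{k, r, \vec s}, \qquad \gamma_{k, r, \vec s} = \bigl( \Lambda^P_{r, \vec s} \, c_{p^k + lP} \bigr)_{l \in \N} \in R[[U]]^{\N}.
\]
Let $W$ be the $E'$-span of the sequences $\gamma_{k, r, \vec s}$ with $k \leq k_0$, and let $d$ be its dimension. Every $\gamma_k$ is an $\Omega$-linear combination of elements of $W$. For fixed $k$ the monomials $(U^r \vec X^{\vec s})^{1/P}$ are linearly independent over $E'$. Applying suitable $E'$-linear maps $\Omega \to E'$ entrywise, we see that $\gamma_{k, r, \vec s} \in W$ for all $k$, $r$, $\vec s$.

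So all minors of size $d+1$ vanish in the matrix whose rows are the $\gamma_{k, r, \vec s}$. This remains true after setting $U = 0$. By \eqref{eq:F}, the row $\gamma_{k, r, \vec s}$ then becomes $(\Lambda^P_{\vec s} a_{p^k + r + lP})_l$. Hence the series
\[
\theta_{k, j, \vec s} = \sum_{l \geq 0} (\Lambda^P_{\vec s} a_{j + lP}) Y^l, \qquad k \in \N, \quad p^k \leq j < p^k + P,
\]
span a space of dimension at most $d$ over $E$. Apart from $\theta$ itself, the components of $\theta$ are given by the same formula with $0 \leq j < P$. For $j < p^k$ we have $\theta_{k, j, \vec s} = \Lambda^P_{\vec s} a_j + Y \theta_{k, j+P, \vec s}$. Thus the components span a space of finite dimension over $E(Y)$. By Lemma~\ref{lem:christol}, $\theta$ is algebraic over $E(Y)$, a contradiction.
\end{proof}

Let $m \geq 1$ and let $\vec u \in \MM^n$ be a value of $(U, \vec X)$ whose entries are $p^m$th powers. Then every $c_j(\vec u)$ is a $p^m$th power in $\OO$. For $k < m$ we may therefore form the restricted series
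\[
\phi_k(z) = \sum_{l \geq 0} c_{p^k(1+pl)}(\vec u)^{1/p^{k+1}} \, t^l z^{pl}
\]
with coefficients in $\OO$. Let $V(m, \vec u)$ be the $K$-span of $\phi_0, \ldots, \phi_{m-1}$.

\begin{cor}\label{cor:dim}
The dimensions of the spaces $V(m, \vec u)$ are unbounded.
\end{cor}
\begin{proof}
Given $d$, choose $m$ such that the matrix with rows $\gamma_0, \ldots, \gamma_{m-1}$ has a nonzero minor $\Delta$ of size $d$. Then $D = \Delta^{p^m}$ is a nonzero element of $\F_q[[U, \vec X]]$. The series $D(U^{p^m}, \vec X^{p^m})$ does not vanish identically on $\MM^n$. So $D(\vec u) \neq 0$ for some $\vec u$ as above, and then $V(m, \vec u)$ has dimension at least $d$.
\end{proof}

The next identity packs $m$ coefficients into one element of $K$.

\begin{lem}\label{lem:pack}
Let $b_0, \ldots, b_{m-1} \in K$ and $b^* = \sum_{k < m} t^{-p^k} b_k^{p^{k+1}}$. Then, for all $z \in \OO$,
\[
\tau\bigl( b^* F(t z^p, \vec u) \bigr) = \tau\Bigl( z \sum_{k < m} b_k \phi_k(z) \Bigr).
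\]
\end{lem}
\begin{proof}
The element $b^* F(tz^p, \vec u)$ is the sum, over $k < m$ and $j \geq 1$, of the terms
\[
t^{j - p^k} \cdot \bigl( b_k^{p^{k+1}} c_j(\vec u) z^{pj} \bigr).
\]
Almost all of them lie in $\MM$, so we may apply $\tau$ term by term. Let $p^i = \gcd(j, p^k)$. The factor in parentheses is a $p^{i+1}$th power. By Lemma~\ref{lem:tau}(2), the term contributes only if $p^{i+1}$ divides $j - p^k$. This forces $i = k$ and $j = p^k(1 + pl)$ for some $l \geq 0$. In that case the term is the $p^{k+1}$th power of $b_k c_j(\vec u)^{1/p^{k+1}} t^l z^{1+pl}$, and we conclude by Lemma~\ref{lem:tau}(1).
\end{proof}

\begin{defn}
Let $\vec w = (\pi, \vec u, b, c, \delta, s)$. We denote by $\Psi(z, y, \vec w)$ the formula, with all variables ranging over the valuation ring, which says that for every $h$ there are $e_0, \ldots, e_{p-1}$ such that
\[
b \bigl( F(\pi (z + \delta h)^p, \vec u) - F(\pi z^p, \vec u) \bigr) - c y h \equiv e_0^p - s^{p-1} e_0 + \sum_{i=1}^{p-1} \pi^i e_i^p \pmod{\pi s^p}.
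\]
A value of $\vec w$ in $\OO$ is \emph{admissible} if $\pi = t$, $\vec u \in \MM^n$, and $s \neq 0$.
\end{defn}

\begin{prop}\label{prop:eval}
For every $\phi \in V(m, \vec u)$ and every $N \in \N$ there is an admissible $\vec w$ such that, for all $z, y \in \OO$,
\[
\Psi(z, y, \vec w) \quad \text{if and only if} \quad v(\phi(z) - y) > N.
\]
\end{prop}
\begin{proof}
Write $\phi = \sum_{k<m} \beta_k \phi_k$. Choose $C, M \in \N$ such that $v(\beta_k) \geq -C$ for all $k$ and $pM - C > N + M$. Let $b^*$ be the element of Lemma~\ref{lem:pack} for $b_k = t^{-N-M} \beta_k$. Put $\delta = t^M$, and let $s$ be a power of $t$ such that $b = s^p b^*$ and $c = s^p t^{-N}$ lie in $\OO$. By Lemma~\ref{lem:tau}(4) and Lemma~\ref{lem:pack}, $\Psi(z, y, \vec w)$ holds if and only if
\[
\tau\Bigl( t^{-N-M} \bigl( (z + \delta h) \phi(z + \delta h) - z \phi(z) \bigr) - t^{-N} y h \Bigr) = 0 \quad \text{for all } h \in \OO.
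\]
Each $\phi_k$ is a series in $z^p$ over $\OO$, so $v(\phi(z + \delta h) - \phi(z)) \geq pM - C > N + M$. The left side is therefore $\tau(t^{-N} h (\phi(z) - y))$. Now apply Lemma~\ref{lem:tau}(3).
\end{proof}

\section{Clopen sets and the cross-section}\label{sec:main}

We know nothing about the spaces $V(m, \vec u)$ except that they are large. A function in such a space may be forced to have zeros other than the ones we prescribe. The unwanted zeros will be removed by a nonlinear condition.

\begin{lem}\label{lem:interp}
Let $V$ be a $K$-vector space of restricted series in one variable, of finite dimension $d$. Let $B_1, \ldots, B_r$ be balls of positive radius in $\OO$, where $1 \leq r < d$. Then there are $\psi_1, \psi_2, \psi_3 \in V$ and $y_i \in B_i$ such that
\[
\{ \psi_2(z) : z \in \OO, \ \psi_1(z) = 0, \ \psi_3(z) = \psi_2(z)^{p+1} + 1 \} = \{ y_1, \ldots, y_r \}.
\]
\end{lem}
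\begin{proof}
The evaluation maps $\ev_z$, $z \in \OO$, span the dual of $V$. Choose a basis $\ev_{z_1}, \ldots, \ev_{z_d}$ among them. Let $\psi_1 \in V$ be a nonzero element that vanishes at $z_1, \ldots, z_r$. Its set $Z$ of zeros in $\OO$ is finite. For $\vec y \in B_1 \times \cdots \times B_r \times \OO^{d-r}$, define $\psi_2, \psi_3 \in V$ by
\[
(\psi_2(z_i), \psi_3(z_i)) =
\begin{cases}
(y_i, \, y_i^{p+1} + 1), & \text{if } i \leq r,\\
(0, \, y_i), & \text{if } i > r.
\end{cases}
\]
Then $y_1, \ldots, y_r$ belong to the set in question.

Let $z \in Z$ and write $\ev_z = \sum_i \lambda_i \ev_{z_i}$. The difference $\psi_3(z) - \psi_2(z)^{p+1} - 1$ is the following polynomial in $\vec y$:
\[
H_z(\vec y) = \sum_{i \leq r} \lambda_i (y_i^{p+1} + 1) + \sum_{i > r} \lambda_i y_i - \Bigl( \sum_{i \leq r} \lambda_i^p y_i^p \Bigr) \Bigl( \sum_{j \leq r} \lambda_j y_j \Bigr) - 1.
\]
Suppose that $H_z$ is the zero polynomial. Then $\lambda_i = 0$ for $i > r$, $\lambda_i^p \lambda_j = 0$ for distinct $i, j \leq r$, and $\sum_{i \leq r} \lambda_i = 1$. So $\ev_z = \ev_{z_i}$ for some $i \leq r$, and $\psi_2(z) = y_i$. It remains to choose $\vec y$ so that $H_z(\vec y) \neq 0$ for each of the finitely many $z \in Z$ with $H_z \neq 0$.
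\end{proof}

Let $\theta$ be transcendental. Let $\chi(x, \vec w)$, where now $\vec w = (w_0, \vec w_1, \vec w_2, \vec w_3)$, be the formula
\[
\exists y \, \exists z \; \bigl( x \equiv y \ (\mathrm{mod}\ w_0) \wedge \Psi(z, 0, \vec w_1) \wedge \Psi(z, y, \vec w_2) \wedge \Psi(z, y^{p+1} + 1, \vec w_3) \bigr).
\]
Again all variables range over the valuation ring.

\begin{prop}\label{prop:clopen}
Every nonempty clopen subset $C$ of $\OO$ is defined by $\chi(x, \vec w)$ for some $\vec w$ with $w_0 \neq 0$ and $\vec w_1$, $\vec w_2$, $\vec w_3$ admissible.
\end{prop}
\begin{proof}
Write $C$ as a union of cosets $B_1, \ldots, B_r$ of $t^{\mu}\OO$. By Corollary~\ref{cor:dim} there is a space $V(m, \vec u)$ of dimension greater than $r$. Take $\psi_1, \psi_2, \psi_3$ in it as in Lemma~\ref{lem:interp}. Let $D_N$ be the set of $(z, y) \in \OO^2$ such that
\[
\psi_1(z), \quad \psi_2(z) - y, \quad \psi_3(z) - y^{p+1} - 1
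\]
all have valuation greater than $N$. These sets are compact and decrease with $N$. Their intersection is contained in the open set $\OO \times C$ and meets each $\OO \times B_i$. Hence the same is true of $D_N$ for some $N$. Choose $\vec w_1$, $\vec w_2$, $\vec w_3$ for this $N$ by Proposition~\ref{prop:eval}, and put $w_0 = t^{\mu}$.
\end{proof}

Recall that the \emph{projective} subsets of the spaces $K^r$ are those obtained from Borel sets by finitely many projections and complements.

\begin{thm}\label{thm:main}
Let $\theta \in \F_q[[X_1, \ldots, X_n]]$. If $\theta$ is algebraic over $\F_q(X_1, \ldots, X_n)$ then it is definable in the valued field $K$. If $\theta$ is transcendental then
\begin{enumerate}
\item the cross-section $m \mapsto t^m$ is definable in $K_{\theta}$ with the single parameter $t$,
\item $K_{\theta}$ interprets second-order arithmetic,
\item a subset of $K^r$ is definable in $K_{\theta}$ if and only if it is projective.
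\end{enumerate}
\end{thm}
\begin{proof}
The algebraic power series form the henselization of the local ring of $\F_q[X_1, \ldots, X_n]$ at the origin \cite[\S 44]{nagata}. So an algebraic $\theta$ is a rational function, regular at the origin, of $X_1, \ldots, X_n$ and of the root $\eta$ with $\eta(0) = 0$ of a polynomial $Q(X_1, \ldots, X_n, Z)$ satisfying $Q(0) = 0$ and $\partial_Z Q(0) \neq 0$. For $\vec x \in \MM^n$, the value $\eta(\vec x)$ is the only root of $Q(\vec x, Z)$ in $\MM$. Hence $\theta$ is definable.

Now let $\theta$ be transcendental. Let $\Pi$ be the intersection of all the sets $\chi(K, \vec w)$ that contain $1$ and are stable under multiplication by $t$. It is definable over $t$, and it contains $t^{\N}$. By Proposition~\ref{prop:clopen} it is contained in $t^{\N} + t^{\mu}\OO$ for every $\mu$. So $\Pi \mi \{0\} = t^{\N}$, which proves (1).

The remaining assertions follow from (1) by familiar coding, compare \cite{BDL}. By Lemma~\ref{lem:tau}(4), $\tau$ is definable. The coefficient of $t^m$ in $x$ is determined by the values $\tau(c x t^{-m})$ for $c \in \F_q$, so it is a definable function of $(x, m) \in K \times \Z$. This identifies $\OO$ with $\F_q^{\N}$ and allows quantification over all subsets of $\N$. In particular divisibility is definable, since $a$ divides $b$ exactly when $b$ lies in every set that contains $0$ and is stable under adding $a$. The least common multiple of $a$ and $a+1$ is $a^2 + a$, so multiplication is definable as well. This proves (2).

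Every open subset of $K^r$ is the union of the balls whose arithmetical codes lie in some subset of $\N$, and is therefore definable. The projective sets are generated from the open sets by Boolean operations and quantifiers over $\N$ and $K$, so they too are definable. The converse holds because the primitives of $K_{\theta}$ are Borel.
\end{proof}

\begin{rem}\label{rem:examples}
For every $p$, the series $\sum_{m \geq 0} X^{m^2}$ is transcendental modulo $p$, by Christol's theorem and the fact that the set of squares is not automatic \cite{AS}. So is $(1+X)^{\alpha}$ for $\alpha \in \Z_p \mi \Q$ \cite{MP}. With either function, the set $A = \{x \in \OO : v(x) \in S\}$ is definable for every $S \sub \N$, and
\[
\int_A |x|^{\kappa} \, |dx| = (1 - q^{-1}) \sum_{m \in S} q^{-m(1 + \kappa)}.
\]
\end{rem}

\section{Subanalytic sets}\label{sec:suban}

\begin{defn}
A subset of $\OO^r$ is \emph{subanalytic} if it is the projection of a subset of some $\OO^{r+r'}$ that is a Boolean combination of zero sets of restricted power series.
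\end{defn}

Over $\Z_p$ this describes the subanalytic sets of \cite{DD}.

\begin{cor}
The class of subanalytic sets over $K$ is not closed under complement.
\end{cor}
\begin{proof}
Suppose that it is. Let $\theta \in \F_q[[X]]$ be transcendental. The series $\theta(tX)$ is restricted, and quantifiers over $K$ can be replaced by quantifiers over $\OO$. So every subset of $\OO$ that is definable in $K_{\theta}$ is subanalytic. By Theorem~\ref{thm:main} this applies to $\OO \mi \F_q[t]$. But subanalytic sets are $\sigma$-compact, and by Baire's theorem this set is not.
\end{proof}

To refute rationality within the class of subanalytic sets, we use a series whose layers can be computed. Let
\[
G(X, Y) = \sum_{k \geq 0} (X Y^k)^{p^k}, \qquad g_i(y, z) = G(t^i z^p, y^p) = \sum_{k \geq 0} t^{i p^k} (z y^k)^{p^{k+1}} \quad (0 < i < p).
\]
The $g_i$ are restricted series with values in $\MM$. Set
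\begin{gather*}
B = \{ b \in K : \tau(b \, g_i(y, z)) = 0 \text{ for all } i \text{ and all } y, z \in \OO \},\\
A = \{ x \in \OO \mi \{0\} : 1/x \notin B \}.
\end{gather*}
Thus $B$ is a subgroup of $K$ that contains $\OO$. Let $\beta_N$ be the order of $(B \cap t^{-N}\OO)/\OO$.

\begin{lem}\label{lem:growth}
There are $c, C > 0$ such that $c (\log N)^2 \leq \log \beta_N \leq C (\log N)^3$ for all large $N$. Moreover, $t^{-1} \notin B$.
\end{lem}
\begin{proof}
Every positive integer is uniquely of the form $i p^k + l p^{k+1}$ with $0 < i < p$ and $k, l \in \N$. So every class in $K/\OO$ has a unique representative
\[
b = \sum_{i, k} t^{-i p^k} b_{ik}^{p^{k+1}}, \qquad b_{ik} \in \F_q[t^{-1}],
\]
with almost all $b_{ik}$ zero. Put $P_i = \sum_k b_{ik} Y^k$. This identifies $K/\OO$ with $(K[Y]/\MM[Y])^{p-1}$. By Lemma~\ref{lem:tau}(1) and (2),
\[
\tau(b \, g_i(y, z)) = \tau(z P_i(y)).
\]
Hence $b \in B$ if and only if $P_i(\OO) \sub \MM$ for all $i$. The element $t^{-1}$ has $P_1 = 1$, so it is not in $B$.

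Suppose that $b \in B$ and $v(b) \geq -N$. Then each $P_i$ has degree at most $d = \lfloor \log_p N \rfloor$. Lagrange interpolation at $1, t, \ldots, t^d$ shows that its coefficients have valuation at least $-d^2$. So $\log_q \beta_N \leq (p-1)(d+1)(d^2+1)$.

For the lower bound let $j \geq 1$. Take $P_i = 0$ for $i > 1$ and
\[
P_1 \equiv t^{1-j} (Y^q - Y)^j Q(Y) \pmod{\MM[Y]}, \qquad Q \in \OO[Y], \quad \deg Q < j.
\]
These polynomials map $\OO$ into $\MM$. Their classes determine $Q$ modulo $t^j$, so there are $q^{j^2}$ of them. They have degree less than $(q+1)j$ and coefficients of valuation at least $1 - j$, so $v(b) \geq -j p^{(q+1)j}$. Therefore $\beta_N \geq q^{j^2}$ whenever $N \geq j p^{(q+1)j}$.
\end{proof}

\begin{thm}\label{thm:suban}
The set $A$ is open and subanalytic. Its zeta function and its Poincar\'e series,
\[
Z(T) = \int_A T^{v(x)} \, |dx| \quad \text{and} \quad P(T) = \sum_{m \geq 1} \#(A \bmod t^m) \, T^m,
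\]
continue meromorphically to the discs $|T| < q^2$ and $|T| < 1$, respectively, and the boundary circles are natural boundaries. In particular neither series is rational, or even algebraic.
\end{thm}
\begin{proof}
The set $A$ is open because $B$ is closed. A nonzero $x \in \OO$ lies in $A$ if and only if
\[
\tau\bigl( (x^{p-1} g_i(y, z) - c x^p)/x^p \bigr) = 0
\]
for some $i$, some $y, z \in \OO$, and some $c \in \F_q$ of nonzero trace. By Lemma~\ref{lem:tau}(4), $A$ is subanalytic.

By Lemma~\ref{lem:growth} the series $\sum \beta_N X^N$ has radius of convergence $1$. It is not rational, since its coefficients grow faster than any polynomial. The P\'olya--Carlson theorem \cite{carlson} says that a power series with integer coefficients and radius of convergence $1$ is either rational or has the unit circle as a natural boundary. So the unit circle is a natural boundary of this series, and hence of
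\[
\Phi(X) = \sum_{N \geq 1} (\beta_N - \beta_{N-1}) X^N.
\]

For $N \geq 1$ the elements of $B$ of valuation $-N$ form a set of volume $\beta_N - \beta_{N-1}$, and inversion multiplies this volume by $q^{-2N}$. No unit lies in $A$. Hence
\[
Z(T) = (1 - q^{-1}) \frac{T}{q - T} - \Phi(q^{-2} T).
\]

Next we count the classes modulo $t^m$ in $\MM$ that do not meet $A$. The class of $0$ meets $A$, because $B$ is a proper subgroup of $K$. Inversion maps a class of valuation $N < m$ onto a coset of $t^{m - 2N}\OO$. Since $\OO \sub B$ and $t^{-1} \notin B$, this coset is contained in $B$ if and only if it meets $B$ and $2N \leq m$. Therefore
\[
\#(A \bmod t^m) = q^{m-1} - \sum_{1 \leq N \leq m/2} (\beta_N - \beta_{N-1}) q^{m - 2N},
\]
that is, $P(T) = (T - \Phi(T^2))/(1 - qT)$. The theorem follows.
\end{proof}

\section{The non-uniformity of certain Igusa local zeta functions}\label{sec:zeta}

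Let $L$ be a finite extension of $\Q_p$ with residue field $\F_q$ and ramification degree $\rho_L$. Every uniformizer $\varpi$ of $L$ gives an isomorphism
\begin{equation}\label{eq:close}
\OO_L / p\OO_L \cong \OO / t^{\rho_L}\OO, \qquad \varpi \longmapsto t.
\end{equation}
We use it, as in \cite{kartas}, to move formulas about congruences from $K$ to $L$. Throughout this section $(L_i)$ is a sequence of finite extensions of $\Q_p$ with bounded residue degrees and unbounded ramification degrees. This is the situation of the question in \cite[Remark~6.7]{yin}. In the proofs we pass to a subsequence along which the residue field is a fixed $\F_q$ and $\rho_{L_i} \to \infty$.

If $A$ is a formula that defines a subset of $\OO_L^r$ then we write
\[
\zeta(A, L) = \int_{A(L)} |x_1|^{\kappa} \, |d\vec x|
\]
and regard this as a power series in $T = q^{-\kappa}$. We use the same notation for $K$.

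\begin{defn}
A sequence of series $Z_i \in \R[[T]]$ has \emph{bounded length} if there is a $C$ such that each $Z_i$ is a quotient of two sums of at most $C$ terms $c T^a$, with $c \in \R$ and $a \in \Q$.
\end{defn}

The coefficients and the exponents may depend on $i$ in any way. So this is a weak condition. It holds if the $Z_i$ are linear combinations of finitely many fixed rational functions evaluated at monomials in $q$ and $T$. In particular it holds if finitely many rational functions suffice in the sense of \cite[Definition~6.4]{yin}.

\begin{lem}\label{lem:limit}
Suppose that $(Z_i)$ has bounded length and converges $T$-adically to $Z$. Then $Z$ is rational.
\end{lem}
\begin{proof}
Write $Q_i Z_i = P_i$. Normalize the lowest term of $Q_i$ to be $1$, and discard the terms with nonintegral exponent on both sides. Then $P_i, Q_i \in \R[T]$. Along a subsequence there is a $D$ such that the exponents in $P_i$, $Q_i$ that exceed $D$ tend to infinity. Let $W_m$ be the space of polynomials $Q$ of degree at most $D$ such that $QZ$ has no terms of degree $D+1, \ldots, m$. For large $i$ it contains the truncation of $Q_i$ to degree $D$, so $W_m \neq 0$. These spaces decrease and have finite dimension. Hence their intersection is nonzero.
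\end{proof}

A series $\theta \in \Z_p[[X_1, \ldots, X_n]]$ converges on $\MM_L^n$ for every $L$, and we obtain structures $L_{\theta}$. By \cite{DD}, the subsets of $\OO_L^r$ definable in any one of them are subanalytic and have rational zeta functions.

\begin{thm}\label{thm:padic}
Suppose that the reduction of $\theta$ modulo $p$ is transcendental. Then
\begin{enumerate}
\item for every class $\mathfrak{L}$ of finite extensions of $\Q_p$ that contains the $L_i$, the set of sentences true in $L_{\theta}$ for all $L \in \mathfrak{L}$ is undecidable,
\item there is a formula $A$, without parameters, such that the sequence $\zeta(A, L_i)$ does not have bounded length.
\end{enumerate}
\end{thm}
\begin{proof}
The series $F$ in \eqref{eq:F} now has coefficients in $\Z_p$, and the functions it defines on $L$ and $K$ correspond under \eqref{eq:close}. The formula $\chi$ makes sense in every $L_{\theta}$. For parameters as in Proposition~\ref{prop:clopen}, it involves only quantifiers over the valuation ring and congruences modulo four fixed nonzero elements. Once $\rho_L$ exceeds the valuations of these elements, we may lift the parameters through \eqref{eq:close} without changing the truth of $\chi$. Consequently, for a given $\mu$ and all large $i$, every nonempty union of cosets of $\MM_{L_i}^{\mu}$ in $\OO_{L_i}$ has the form $\chi(L_i, \vec w)$.

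In any $L_{\theta}$, let $S(\vec w)$ be the set of valuations of the elements of $\chi(L, \vec w)$. Say that $\vec w$ \emph{lists the multiples of $a$ up to $b$} if $S(\vec w) \cap [0, a) = \{0\}$ and
\[
j \in S(\vec w) \Longleftrightarrow j + a \in S(\vec w) \quad \text{for } 0 \leq j \leq b - a.
\]
Let $\Sq(a, b)$ say that $a \geq 1$ and that there are $\vec w$, $\vec w'$, listing the multiples of $a$ and of $a+1$ up to $b$, such that $b$ is the least positive element of $S(\vec w) \cap S(\vec w')$. This is a first-order formula. In every $L_{\theta}$ it implies $b = a^2 + a$. By the previous paragraph, for each $a \geq 1$ the formula $\Sq(a, a^2 + a)$ holds in $(L_i)_{\theta}$ for all large $i$.

A Diophantine equation over the positive integers can be effectively rewritten as a system of linear equations and equations $b = a^2 + a$. Replace the latter by $\Sq(a, b)$ and quantify existentially. The resulting sentence holds in some member of $\mathfrak{L}$ if and only if the equation has a solution. So (1) follows from the unsolvability of Hilbert's tenth problem.

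For (2), let $A$ be the formula $\exists a \, \Sq(a, v(x))$. Then $\zeta(A, L_i)$ converges $T$-adically to
\[
(1 - q^{-1}) \sum_{a \geq 1} (T/q)^{a^2 + a}.
\]
This series has infinitely many terms and unbounded gaps, so it is not rational. Now apply Lemma~\ref{lem:limit}.
\end{proof}

Finally we turn to the language of \cite{yin}, which has a cross-section $\csn$ and no analytic functions. Here the Artin--Schreier equation used by Pheidas \cite{pheidas} gives a counterexample with neither quantifiers nor parameters. Let $A$ be the set of triples $(x, x', w)$ in the valuation ring such that $0 < v(x') \leq v(x) < \infty$ and
\[
w^p - s^{p-1} w \equiv s^{p-1} - s^p / s' \pmod{s^p}, \qquad \text{where } s = \csn(v(x)), \ s' = \csn(v(x')).
\]

\begin{thm}\label{thm:csn}
For any choice of cross-sections, $\zeta(A, K)$ is not rational and the sequence $\zeta(A, L_i)$ does not have bounded length.
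\end{thm}
\begin{proof}
We may take $t = \csn(1)$ in $K$ and $\varpi = \csn(1)$ in \eqref{eq:close}. Put $m = v(x)$ and $m' = v(x')$. In $K$ the congruence says that
\[
(w/s)^p - w/s \equiv t^{-m} - t^{-m'} \pmod{\OO}.
\]
For $u \geq 1$ prime to $p$, the additive map $\sum_j a_j t^j \mapsto \sum_k a_{-up^k}^{1/p^k}$ vanishes on $\OO$ and on all elements $e^p - e$. So there is no solution unless $m = p^k m'$ for some $k \in \N$. In that case the solutions are given by $w/s \in \sum_{j < k} t^{-m' p^j} + \OO$, and they form a subset of $\OO$ of volume $q^{-m}$. Hence
\[
\zeta(A, K) = (1 - q^{-1})^2 \, H(q^{-2} T), \qquad H(X) = \sum_{k \geq 0} \sum_{m' \geq 1} q^{-m'} X^{m' p^k}.
\]

We have $H(X) - H(X^p) = X/(q - X)$. Suppose that $H$ is rational. Then it has a finite pole of modulus greater than $1$. Let $\alpha$ be such a pole of least modulus. The $p$th roots of $\alpha$ are poles of $H(X^p)$ and not of $H(X)$. So $X/(q - X)$ has at least $p$ poles, a contradiction.

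By \eqref{eq:close}, the coefficients of $T^m$ in $\zeta(A, L)$ and $\zeta(A, K)$ agree when $\rho_L \geq pm$. The second assertion therefore follows from Lemma~\ref{lem:limit}.
\end{proof}

\begin{rem}
Our method says nothing about the pure valued field $K$. If $\theta \in \F_q[[X]]$ is algebraic then, by Christol's theorem, it has finitely many components, and the spaces $V(m, \vec u)$ have bounded dimension. Theorem~\ref{thm:suban} does show that a proof of rationality for definable sets in $K$ would have to use more than the properties that polynomials share with restricted power series, such as Weierstrass division.

That $\theta$ has constant coefficients was used to make the elements $c_j(\vec u)$ into $p^m$th powers for arbitrarily large $m$. Is there a transcendental restricted series over $K$ that does not define a cross-section? The Carlitz exponential is a natural test case. We also do not know what happens over $\overline{\F}_p(\!(t)\!)$, where the map $\tau$ is not available.
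\end{rem}

\end{document}
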